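\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Critical orders from the Gauss--Green formula]{Sobolev spaces on p.c.f. self-similar sets: critical orders from the Gauss--Green formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cao and Qiu comparing the Sobolev spaces $H^\sigma(K)$, $H^\sigma_D(K)$ and $H^\sigma_N(K)$ on a post-critically finite self-similar set $K$, for all $\sigma\geq 0$, critical orders included. The two boundary conditions are treated together, by inserting a rescaled trace inequality into the Gauss--Green formula. The same inequality then yields their atomic decomposition theorem.
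\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A post-critically finite (p.c.f.) self-similar set $K$ with a regular harmonic structure carries a Laplacian $\Delta$ and has a finite boundary $V_0$, see Kigami's book \cite{Ki}. The basic examples are the unit interval and the Sierpinski gasket $\mathcal{SG}$. In 2003, Strichartz \cite{St} developed a theory of function spaces in this setting. There are three natural scales of $L^2$ Sobolev spaces: $H^\sigma(K)$, with no boundary condition, and $H^\sigma_D(K)$, $H^\sigma_N(K)$, which come from the Dirichlet and Neumann Laplacians.

In 2019, Cao and Qiu \cite[Theorem 3.2]{CQ} determined how these scales are related, in terms of the spectral dimension $d_S$. Our purpose is to simplify the proof. The full statement is Theorem \ref{main}, and its Neumann half reads as follows.

\begin{thm}[Cao--Qiu]
Let $k\geq 0$ be an integer and $\sigma\geq 0$. Let $\cH'_{k-1}$ consist of the functions $f$ of mean zero with $\Delta^kf$ constant. If $2k-\frac{d_S}{2}<\sigma<2k+2-\frac{d_S}{2}$, then
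\[H^\sigma(K)=H^\sigma_N(K)\oplus\cH'_{k-1}.\]
At $\sigma=2k+2-\frac{d_S}{2}$, the subspace $H^\sigma_N(K)$ is not closed, and the identity holds with its closure in its place.
\end{thm}

On $\mathcal{SG}$ one has $\frac{d_S}{2}=\frac{\log 3}{\log 5}$. On the interval $\frac{d_S}{2}=\frac12$, and the result belongs to the classical theory of Lions--Magenes \cite{LM} and Grisvard \cite{Gr}.

The proof in \cite{CQ} realizes two families of sequence spaces as retracts of the Sobolev spaces. For each boundary condition it constructs a restriction map, from weighted averages on shrinking neighbourhoods of $V_0$, and an exact right inverse, from bump functions with prescribed averages. The sequel \cite{CQ2} develops this splitting method further. There is also an abstract theory of interpolation of subspaces, due to L\"ofstr\"om \cite{Lo}, Ivanov and Kalton \cite{IK}, and Asekritova, Cobos and Kruglyak \cite{ACK}, and extended in 2026 by Audiard \cite{Au}. It starts from two-sided estimates, that is, a trace inequality together with extensions of optimal size at every scale, and uses these extensions to correct the boundary data scale by scale.

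Here we use neither retractions nor these abstract theorems. The boundary value and the normal derivative satisfy trace inequalities of orders $\frac{d_S}{2}$ and $2-\frac{d_S}{2}$, both obtained by rescaling. These orders add up to $2$. For this reason, one application of the Gauss--Green formula shows that the dyadic spectral decompositions of the two scales being compared are almost orthogonal (Lemma \ref{key}). Away from the critical orders, the required inclusions then follow from Young's inequality, and no extension of boundary data is needed for them. The critical orders, and the directness of the sums, come from a second application of the Gauss--Green formula, to solutions of $\Delta e=4^me$ (Lemma \ref{critical}).

The second principal result of \cite{CQ} expands functions of $H^\sigma(K)$ in Haar or tent functions, see Theorem \ref{atomic}. It is proved in \cite[Sections 5--8]{CQ} through cell graph energies, smoothed Haar functions and smoothed tent functions; see \cite{CQ3} for related $L^p$ results. We obtain it directly from the same trace inequality. The Besov type characterizations, which \cite{CQ} establishes along the way, are not needed and are not discussed here.

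Several ingredients are borrowed. The passage to higher orders by Green's operators follows \cite{CQ}. Lemma \ref{schur} is the usual Schur test, and sums of the same kind occur in \cite{CQ,Au}. Resolvent solutions are the standard extensions of minimal size; see \cite[Section 3]{Au} for the half-space. Section 4 follows the principle that Jackson and Bernstein inequalities give multilevel norm equivalences, also in negative orders, as in Dahmen \cite{Da}.

The paper is arranged as follows. Section 2 contains the definitions and the trace inequality. Section 3 proves the comparison theorem, and Section 4 the atomic decomposition.

We write $a\lesssim b$ when $a\leq Cb$, with $C$ independent of the functions, words and levels involved, and $a\asymp b$ when $a\lesssim b\lesssim a$.

\section{Dirichlet forms and Sobolev spaces on p.c.f. self-similar sets}
We recall the setting from \cite[Chapters 1 and 3]{Ki}. Let $K=\bigcup_{i=1}^NF_iK$, $N\geq2$, be a connected self-similar set generated by injective contractions. Let $W_*$ be the set of finite words, including the empty word, and put $F_w=F_{w_1}\circ\cdots\circ F_{w_m}$ for $w=w_1\cdots w_m$. Let $\pi:\{1,\dots,N\}^{\mathbb N}\to K$ be the coding map, $\mathcal C=\pi^{-1}(\bigcup_{i\neq j}F_iK\cap F_jK)$, and
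\[\mathcal P=\{\omega: v\omega\in\mathcal C\text{ for some nonempty word }v\}.\]
The p.c.f. condition says that $\mathcal P$ is finite. Put $V_0=\pi(\mathcal P)$, $V_m=\bigcup_{|w|=m}F_wV_0$ and $V_*=\bigcup_mV_m$. If neither of $w,w'$ is a prefix of the other, the cells $F_wK$ and $F_{w'}K$ meet only in $F_wV_0\cap F_{w'}V_0$.

Fix a regular harmonic structure, with weights $0<r_i<1$. Define $d_H$ by $\sum_ir_i^{d_H}=1$, and put $d_W=1+d_H$ and $d_S=2d_H/d_W$. Let $\mu$ be the self-similar probability measure with weights $r_i^{d_H}$, and write
\[r_w=r_{w_1}\cdots r_{w_m},\qquad \mu_w=\mu(F_wK)=r_w^{d_H},\qquad \tau_w=r_w\mu_w=r_w^{d_W}.\]
We denote by $\|\cdot\|$ and $\la\cdot,\cdot\ra$ the norm and inner product of $L^2=L^2(K,\mu)$, and by $\bar f$ the mean $\int_Kf\,d\mu$. Functions are real valued, and spaces are complexified for interpolation.

The energy $\E$ is a densely defined closed form on $L^2$, both on its domain $\dom\E\subset C(K)$ and on $\dom_0\E=\{f\in\dom\E:f|_{V_0}=0\}$. It vanishes on constants. A continuous $f$ lies in $\dom\E$ if and only if every $f\circ F_i$ does, and then $\E(f)=\sum_ir_i^{-1}\E(f\circ F_i)$. Moreover $(\max f-\min f)^2\lesssim\E(f)$, so that
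\begin{equation}\label{poincare}
\|f\|^2\lesssim\E(f)\quad\text{if } f|_{V_0}=0\text{ or }\bar f=0.
\end{equation}
A function is \textit{harmonic} if it is $\E$-orthogonal to $\dom_0\E$. Each function on $V_0$ has exactly one harmonic extension.

\subsection{Laplacians and Sobolev spaces}
For $u\in\dom\E$ and $f\in L^2$, we write $\Delta u=f$ if $\E(u,v)=-\la f,v\ra$ for all $v\in\dom_0\E$. In that case $\E(u,v)+\la\Delta u,v\ra$ depends on $v$ only through $\gamma_Dv:=v|_{V_0}$. This defines the normal derivative $\gamma_Nu\in\mathbb R^{V_0}$ by the \textit{Gauss--Green formula}
\begin{equation}\label{green}
\E(u,v)+\la\Delta u,v\ra=\gamma_Nu\cdot\gamma_Dv,\qquad v\in\dom\E.
\end{equation}
For $b\in\{D,N\}$, let $\Delta_b$ be the restriction of $\Delta$ to $\ker\gamma_b$. These are the non-positive self-adjoint operators associated with the two closed forms above. By \eqref{poincare}, the Green's operator $G=(-\Delta_D)^{-1}$ is bounded. Since $u+G\Delta u$ is harmonic, $\Delta$ is a finite dimensional extension of $\Delta_D$, and so is closed.

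\begin{definition}
(a). For an integer $k\geq0$, let $H^{2k}(K)=\dom\Delta^k$, with norm $\sum_{j=0}^k\|\Delta^jf\|$. For $0<s<2$, let $H^{2k+s}(K)$ be the complex interpolation space $[H^{2k}(K),H^{2k+2}(K)]_{s/2}$.

(b). For $\sigma\geq0$, let $H^\sigma_b(K)=\dom(I-\Delta_b)^{\sigma/2}$, with norm $\|(I-\Delta_b)^{\sigma/2}f\|$.
\end{definition}

We usually drop $K$ from the notation. From interpolation theory we need only that bounded operators interpolate, and that for a self-adjoint operator $S\geq I$ on $L^2$,
\begin{equation}\label{interp}
[L^2,\dom S]_\theta=\dom S^\theta,\qquad 0<\theta<1,
\end{equation}
with equivalent norms \cite[Chapter 1, Sections 2 and 14]{LM}.

\subsection{Scaling and a trace inequality}
Put
\[\sigma_D=\frac{d_S}{2}\in(0,1),\qquad \sigma_N=2-\frac{d_S}{2}.\]
For $m\geq0$, let $\Lambda_m$ be the set of words $w$ such that $\tau_w\leq4^{-m}$ and no proper prefix of $w$ has this property. The corresponding cells partition $K$ up to finitely many points, and
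\begin{equation}\label{sum}
\|f\|^2=\sum_{w\in\Lambda_m}\mu_w\|f\circ F_w\|^2,\qquad \E(f)=\sum_{w\in\Lambda_m}r_w^{-1}\E(f\circ F_w).
\end{equation}
Since $\mu_w=\tau_w^{\sigma_D}$, we have for $w\in\Lambda_m$
\begin{equation}\label{size}
\tau_w\asymp4^{-m},\qquad \mu_w^{-1/2}\asymp2^{m\sigma_D},\qquad r_w^{-1}\mu_w^{-1/2}\asymp2^{m\sigma_N}.
\end{equation}

If $p\in V_0$, then $F_vp\in\pi(\mathcal C)$ for some nonempty word $v$, so $\pi^{-1}(p)\subset\mathcal P$. Hence $p$ lies in $F_wK$ for at most $\#\mathcal P$ words $w\in\Lambda_m$. As $\mathcal P$ is stable under the shift, $p\in F_wK$ implies $p\in F_wV_0$. In particular, for $\varphi\in\dom_0\E$, the function $\varphi\circ F_w^{-1}$ extended by zero belongs to $\dom_0\E$. Testing with it gives
\begin{equation}\label{scale}
\Delta(u\circ F_w)=\tau_w(\Delta u)\circ F_w,\qquad u\in H^2.
\end{equation}

\begin{lemma}\label{trace}
For $b\in\{D,N\}$, $m\geq0$ and $u\in H^2$,
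\[|\gamma_bu|\lesssim2^{m\sigma_b}\big(\|u\|+4^{-m}\|\Delta u\|\big).\]
\end{lemma}
\begin{proof}
The harmonic function $h=u+G\Delta u$ satisfies $\|h\|\lesssim\|u\|+\|\Delta u\|$. We have $\gamma_Du=\gamma_Dh$, and $\gamma_Nu\cdot\gamma_Dv=\E(h,v)+\la\Delta u,v\ra$ for harmonic $v$. Harmonic functions form a finite dimensional space, so the case $m=0$ follows.

Apply this case to $u\circ F_w$ with $w\in\Lambda_m$. By \eqref{sum} and \eqref{scale},
\[|\gamma_b(u\circ F_w)|\lesssim\mu_w^{-1/2}\big(\|u\|+4^{-m}\|\Delta u\|\big).\]
Let $p\in V_0$. Since $p\in F_wV_0$ for some $w\in\Lambda_m$, \eqref{size} gives the bound for $u(p)$. Next take $v$ in \eqref{green} equal to $1$ at $p$, equal to $0$ on the rest of $\bigcup_{w\in\Lambda_m}F_wV_0$, and harmonic in each cell. Splitting the left side of \eqref{green} over the cells, we find
\[\gamma_Nu(p)=\sum_{w\in\Lambda_m,\ p\in F_wK}r_w^{-1}\gamma_N(u\circ F_w)(F_w^{-1}p).\]
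There are at most $\#\mathcal P$ terms, so \eqref{size} gives the bound for $\gamma_Nu(p)$.
\end{proof}

\section{The critical orders and the comparison theorem}
For an integer $k\geq0$, put
\[\cH_{k-1}=\{f\in H^{2k}:\Delta^kf=0\},\qquad \cH'_{k-1}=\{f\in H^{2k}:\Delta^kf\text{ is constant},\ \bar f=0\}.\]
Both are $\{0\}$ when $k=0$. An identity $X=Y\oplus Z$ will mean that addition is an isomorphism of Banach spaces from $Y\times Z$ onto $X$, so it includes the equivalence of norms.

\begin{theorem}[{\cite[Theorem 3.2]{CQ}}]\label{main}
Let $b\in\{D,N\}$. Write $\cN_k=\cH_{k-1}$ if $b=D$, and $\cN_k=\cH'_{k-1}$ if $b=N$. Let $k\geq0$ and $\sigma\geq0$.

(a). If $2k-2+\sigma_b<\sigma<2k+\sigma_b$, then
\[H^\sigma(K)=H^\sigma_b(K)\oplus\cN_k.\]

(b). If $\sigma=2k+\sigma_b$, then $H^\sigma_b(K)$ is a non-closed subspace of $H^\sigma(K)$, and
\[H^\sigma(K)=cl\big(H^\sigma_b(K)\big)\oplus\cN_k.\]
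\end{theorem}

Throughout this section $b$ is fixed and $b'$ denotes the other boundary condition, so that $\sigma_b+\sigma_{b'}=2$. To allow for the constants in the Neumann case, define on $H^2$
\[Lu=\begin{cases}-\Delta u,&b=D,\\ -\Delta u+\overline{\Delta u}+\bar u,&b=N.\end{cases}\]
For $b=N$, induction gives $L^ku=(-\Delta)^ku-\overline{(-\Delta)^ku}+\bar u$. Thus $\cN_k=\ker L^k$ in both cases.

Let $A$ be the restriction of $L$ to $H^2_b$. Then $A=-\Delta_D$ if $b=D$, and $Az=-\Delta_Nz+\bar z$ if $b=N$. By \eqref{poincare}, $A$ is a function of $\Delta_b$ comparable to $I-\Delta_b$. Hence $A$ is self-adjoint and invertible, and $A^{-k}$ is an isomorphism from $H^s_b$ onto $H^{s+2k}_b$. The operator
\[\Pi=A^{-1}L:H^2\to H^2_b\]
satisfies $u-\Pi u\in\cN_1$ for all $u\in H^2$. The space $\cN_1\subset\cH_0+\mathbb R\,G1$ is finite dimensional.

\subsection{Almost orthogonality}
By a \textit{resolution} of a Hilbert space $X$ we mean a sequence $P=(P_n)_{n\geq0}$ of orthogonal projections, with mutually orthogonal ranges, whose strong sum is $I$. For $s\in\mathbb R$ and $f\in X$, put
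\[\|f\|_{P,s}^2=\sum_{n\geq0}4^{ns}\|P_nf\|_X^2\in[0,\infty].\]

\begin{lemma}\label{schur}
Let $P,Q$ be resolutions of $X$, and let $\alpha<s<\alpha'$. Let $T$ be a linear map into $X$, defined on the linear span of the ranges of the $Q_m$, with
\[\|P_nTQ_m\|\lesssim\min\{2^{\alpha(m-n)},2^{\alpha'(m-n)}\}.\]
Then $\|Tf\|_{P,s}\lesssim\|f\|_{Q,s}$ on that span. If $T=I$, this holds for all $f\in X$.
\end{lemma}
\begin{proof}
Let $\varepsilon=\min\{s-\alpha,\alpha'-s\}$. From $P_nTf=\sum_mP_nTQ_mf$ we get
\[2^{ns}\|P_nTf\|_X\lesssim\sum_m2^{-\varepsilon|m-n|}\,2^{ms}\|Q_mf\|_X,\]
and convolution with an $l^1$ sequence is bounded on $l^2$.
\end{proof}

The self-adjoint operator $S=(I+\Delta^*\Delta)^{1/2}$ has domain $H^2$, and $\|Su\|^2=\|u\|^2+\|\Delta u\|^2$. From now on, $P$ and $Q$ are the spectral resolutions of $L^2$ given by
\[P_n=\chi_{[4^n,4^{n+1})}(I-\Delta_b),\qquad Q_m=\chi_{[4^m,4^{m+1})}(S).\]
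By \eqref{interp}, for $0\leq s\leq2$ the inclusion $H^s_b\subset H^s$ is continuous, and
\begin{equation}\label{norms}
\|f\|_{H^s_b}\asymp\|f\|_{P,s},\qquad\|f\|_{H^s}\asymp\|f\|_{Q,s}.
\end{equation}
Each space consists of the $f\in L^2$ for which the corresponding right side is finite. In particular, $\sum_{m\leq M}Q_mf\to f$ in $H^s$ for $f\in H^s$, so $H^2$ is dense in $H^s$.

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
For $m,n\geq0$ and $x=2^{m-n}$,
\[\|P_nQ_m\|\lesssim\min\{1,x^{\sigma_b}\},\qquad\|P_n\Pi Q_m\|\lesssim\min\{x^{\sigma_b},x^2\}.\]
\end{lemma}
\begin{proof}
Take unit vectors $u=Q_mu$ and $v=P_nv$, and put $z=A^{-1}v$. Then $\|\Delta u\|\lesssim4^m$, $\|z\|\lesssim4^{-n}$ and $\|\Delta z\|\lesssim1$. Therefore
\begin{equation}\label{easy}
|\la u,v\ra|\leq1,\qquad|\la\Pi u,v\ra|=|\la Lu,z\ra|\lesssim x^2.
\end{equation}
The difference of these two inner products is a boundary term. Indeed, let $z_0=z$ if $b=D$, and $z_0=z-\bar z$ if $b=N$. Then $\gamma_bz_0=0$, so \eqref{green} gives
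\[\la u,v\ra-\la\Pi u,v\ra=\la u,Az\ra-\la Lu,z\ra=\la\Delta u,z_0\ra-\la u,\Delta z_0\ra=\pm\gamma_bu\cdot\gamma_{b'}z_0.\]
By Lemma \ref{trace}, $|\gamma_bu|\lesssim2^{m\sigma_b}$ and $|\gamma_{b'}z_0|\lesssim2^{n\sigma_{b'}}4^{-n}=2^{-n\sigma_b}$. So the difference is $O(x^{\sigma_b})$. With \eqref{easy}, this gives $|\la u,v\ra|\lesssim x^{\sigma_b}$ for $x\leq1$, and $|\la\Pi u,v\ra|\lesssim x^{\sigma_b}$ for $x\geq1$. The remaining cases are \eqref{easy} itself.
\end{proof}

\subsection{The first critical order}
\begin{lemma}\label{critical}
(a). $H^2_b$ is dense in $H^{\sigma_b}$.

(b). $H^2\cap H^{\sigma_b}_b=H^2_b$.
\end{lemma}
\begin{proof}
Let $u\in H^2$. Put $R_m=(I-4^{-m}\Delta_b)^{-1}$ and
\[e_m=u-R_m(u-4^{-m}\Delta u).\]
Then $u-e_m\in H^2_b$, $\gamma_be_m=\gamma_bu$ and $\Delta e_m=4^me_m$.

(a). By \eqref{green} and Lemma \ref{trace},
\[4^m\|e_m\|^2\leq\E(e_m)+\la\Delta e_m,e_m\ra=\gamma_bu\cdot\gamma_{b'}e_m\lesssim|\gamma_bu|\,2^{m\sigma_{b'}}\|e_m\|.\]
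Together with H\"older's inequality in \eqref{norms}, this gives
\[\|e_m\|_{H^{\sigma_b}}\lesssim\|e_m\|^{1-\sigma_b/2}\|e_m\|_{H^2}^{\sigma_b/2}\lesssim2^{m\sigma_b}\|e_m\|\lesssim|\gamma_bu|.\]
So $e_m$ is bounded in the Hilbert space $H^{\sigma_b}$ and tends to $0$ in $L^2$. It follows that $u-e_m\to u$ weakly in $H^{\sigma_b}$. Closed subspaces are weakly closed, so the closure of $H^2_b$ contains the dense subspace $H^2$.

(b). Suppose that also $u\in H^{\sigma_b}_b$. By Lemma \ref{trace} applied to $e_m$,
\[|\gamma_bu|\lesssim2^{m\sigma_b}\|e_m\|\leq2^{m\sigma_b}\|(I-R_m)u\|+2^{m(\sigma_b-2)}\|\Delta u\|.\]
As a function of $-\Delta_b$, the operator $2^{m\sigma_b}(I-R_m)$ is given by $t\mapsto2^{m\sigma_b}t/(4^m+t)$. This is at most $t^{\sigma_b/2}$, and tends to $0$ as $m\to\infty$. By dominated convergence the right side above tends to $0$, so $\gamma_bu=0$. The reverse inclusion is clear.
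\end{proof}

\subsection{Proof of the comparison theorem}
\begin{proof}[Proof of Theorem \ref{main}]
We first consider an order $s\in[0,2)$. The case $s=0$ is trivial.

\textit{Case 1: $0<s<\sigma_b$.} Lemmas \ref{key} and \ref{schur}, with $T=I$, give $\|f\|_{P,s}\lesssim\|f\|_{Q,s}$ for all $f\in L^2$. Hence $H^s=H^s_b$.

\textit{Case 2: $s=\sigma_b$.} By Lemma \ref{critical} (a), $H^s_b$ is dense in $H^s$. The function $u=1+G1\in H^2$ has $\gamma_Du=1$ and, by \eqref{green}, $\sum_p\gamma_Nu(p)=-1$. So $u\notin H^s_b$ by Lemma \ref{critical} (b), and $H^s_b$ is not closed.

\textit{Case 3: $\sigma_b<s<2$.} Let $f\in H^s$ and $f_M=\sum_{m\leq M}Q_mf$. Lemmas \ref{key} and \ref{schur}, with $T=\Pi$, show that $\Pi f_M$ is Cauchy in $H^s_b$. If $g$ is its limit, then $f-g=\lim(f_M-\Pi f_M)\in\cN_1$. Thus $H^s=H^s_b+\cN_1$. By Lemma \ref{critical} (b), $H^s_b\cap\cN_1\subset\ker A=\{0\}$. The open mapping theorem now gives $H^s=H^s_b\oplus\cN_1$.

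Finally let $\sigma=2k+s$ with $0\leq s<2$. For each integer $j\geq0$, the maps $L:H^{2j+2}\to H^{2j}$ and $A^{-1}:H^{2j}\to H^{2j+2}$ are bounded, the latter because $-\Delta A^{-1}f$ equals $f$ or $f-\bar f$. By interpolation, $L^k:H^\sigma\to H^s$ and $A^{-k}:H^s\to H^\sigma$ are bounded. Also $L^kA^{-k}=I$, and $\cN_k=\ker L^k$ is contained in $H^{2k+2}$. Hence
\[H^s\times\cN_k\to H^\sigma,\qquad(g,h)\mapsto A^{-k}g+h,\]
is an isomorphism, with inverse $f\mapsto(L^kf,f-A^{-k}L^kf)$. It carries $H^s_b\times\{0\}$ onto $H^\sigma_b$, and $\cN_1\times\cN_k$ onto $\cN_{k+1}$. The three cases therefore become
\[H^\sigma=\begin{cases}H^\sigma_b\oplus\cN_k,&0\leq s<\sigma_b,\\ cl(H^\sigma_b)\oplus\cN_k,\text{ with }H^\sigma_b\text{ not closed},&s=\sigma_b,\\ H^\sigma_b\oplus\cN_{k+1},&\sigma_b<s<2,\end{cases}\]
which is the theorem.
\end{proof}

\section{The atomic decomposition}
For $x\in V_m\setminus V_{m-1}$, $m\geq1$, the \textit{tent function} $\psi_x$ equals $1$ at $x$, vanishes on the rest of $V_m$, and is harmonic in each $F_wK$ with $|w|=m$. Every point of $V_*\setminus V_0$ can be written uniquely as $F_wx$ with $w\in W_*$ and $x\in V_1\setminus V_0$, and $\psi_{F_wx}$ is $\psi_x\circ F_w^{-1}$ extended by zero.

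\begin{theorem}[{\cite[Theorem 4.1]{CQ}}]\label{atomic}
Let $k\geq0$ be an integer, $\sigma\geq0$, and $\rho_w=r_w^{d_H-(\sigma-2k)d_W}$.

(a). Suppose $2k-\frac{d_S}{2}<\sigma<2k+\frac{d_S}{2}$. For $h\in\cH_{k-1}$ and real numbers $C,a_{wi}$ with $\sum_ir_i^{d_H}a_{wi}=0$ for each $w$, consider
\[f=h+G^kC+\sum_{w\in W_*}\sum_{i=1}^Na_{wi}G^k\chi_{F_{wi}K},\qquad \Sigma=\|h\|^2+C^2+\sum_{w\in W_*}\rho_w\sum_{i=1}^Na_{wi}^2.\]

(b). Suppose $2k+\frac{d_S}{2}<\sigma<2k+2-\frac{d_S}{2}$. For $h\in\cH_k$ and real numbers $c_x$, consider
\[f=h+\sum_{w\in W_*}\sum_{x\in V_1\setminus V_0}c_{F_wx}G^k\psi_{F_wx},\qquad \Sigma=\|h\|^2+\sum_{w\in W_*}\rho_w\sum_{x\in V_1\setminus V_0}c_{F_wx}^2.\]

In either case, the series over $w$ converges in $H^\sigma(K)$ if and only if $\Sigma<\infty$. The convergence is then unconditional, and $\|f\|^2_{H^\sigma(K)}\asymp\Sigma$. Every $f\in H^\sigma(K)$ has exactly one such expansion.
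\end{theorem}

\noindent\textbf{Remark.} For $k=0$ one may also read the series in $L^2$ in (a), and uniformly in (b), summing by word length. Indeed, the sum in that sense determines the coefficients, and $\Sigma<\infty$ implies convergence in that sense. In (b) this is because $\max_{|w|=m,\,x}|c_{F_wx}|$ then decays geometrically in $m$.

\smallskip
In this section $b=D$. For $s<0$, let $H^s_D$ be the completion of $L^2$ in the norm $\|\cdot\|_{P,s}$. Then $G^k:H^s_D\to H^{s+2k}_D$ is an isomorphism for every real $s$. Haar functions of different levels are orthogonal in $L^2$, and tent functions of different levels are orthogonal in energy. Accordingly, we treat two cases together:
\[\begin{array}{llll}
\text{Haar case:}&j=0,&X=L^2,&\beta=\sigma_D;\\[2pt]
\text{tent case:}&j=1,&X=(\dom_0\E,\E),&\beta=1-\sigma_D.
\end{array}\]
In both cases $X=H^j_D$ and $P$ is a resolution of $X$. The norm $\|\cdot\|_{P,s}$, when formed in $X$, is equivalent to the norm of $H^{j+s}_D$.

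\subsection{Jackson and Bernstein estimates}
In the Haar case, let $E_mf$ be obtained by averaging $f$ over each cell of $\Lambda_m$. In the tent case, let $E_mf$ be harmonic in each of these cells and agree with $f$ on their boundaries. The $E_m$ form an increasing sequence of orthogonal projections in $X$. Put $\tilde Q_m=E_m-E_{m-1}$, with $E_{-1}=0$.

\begin{lemma}\label{jb}
$\tilde Q$ is a resolution of $X$, and $\|\tilde Q_mP_n\|_{X\to X}\lesssim2^{-\beta|m-n|}$.
\end{lemma}
\begin{proof}
Let $f=P_nf$, so that $\E(f)\asymp4^n\|f\|^2$ and $\|\Delta f\|\asymp4^n\|f\|$. We claim that
\begin{align}
\|f-E_mf\|_X&\lesssim2^{-(m-n)}\|f\|_X\quad\text{for }m\geq n,\label{jackson}\\
\|E_mf\|_X&\lesssim2^{-\beta(n-m)}\|f\|_X\quad\text{for }m\leq n.\label{bernstein}
\end{align}
The first estimate shows that $E_m\to I$ strongly. Since $\beta<1$, and $\|\tilde Q_mf\|_X$ is bounded both by $\|f-E_{m-1}f\|_X$ and by $\|E_mf\|_X$, the lemma follows from the claim.

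Let $g=f-E_mf$. Applying \eqref{poincare} to each $g\circ F_w$, $w\in\Lambda_m$, and using \eqref{sum}, we get
\[\|g\|^2\lesssim4^{-m}\sum_{w\in\Lambda_m}r_w^{-1}\E(g\circ F_w).\]
In the Haar case the sum is $\E(f)$, which proves \eqref{jackson}. In the tent case it is $\E(g)$, so
\[\E(g)=\E(f,g)=-\la\Delta f,g\ra\lesssim2^n\E(f)^{1/2}\cdot2^{-m}\E(g)^{1/2},\]
which again proves \eqref{jackson}.

Now let $m\leq n$ and $u\in H^2$. Apply Lemma \ref{trace} at level $n-m$ to each $u\circ F_w$, $w\in\Lambda_m$. By \eqref{sum} and \eqref{scale}, for $B\in\{D,N\}$,
\begin{equation}\label{alltraces}
\Big(\sum_{w\in\Lambda_m}\mu_w|\gamma_B(u\circ F_w)|^2\Big)^{1/2}\lesssim2^{(n-m)\sigma_B}\big(\|u\|+4^{-n}\|\Delta u\|\big).
\end{equation}
In the Haar case take $u=Gf$ and $B=N$. By \eqref{scale}, and \eqref{green} with $v=1$, we have $|\overline{f\circ F_w}|\lesssim4^m|\gamma_N(u\circ F_w)|$. Hence
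\[\|E_mf\|\lesssim4^m\,2^{(n-m)\sigma_N}\,4^{-n}\|f\|=2^{-(n-m)\sigma_D}\|f\|.\]
In the tent case take $u=f$ and $B=D$. The cell $F_wK$ contributes at most a constant times $r_w^{-1}|\gamma_D(f\circ F_w)|^2$ to $\E(E_mf)$, and $r_w^{-1}\asymp4^m\mu_w$. Hence
\[\E(E_mf)^{1/2}\lesssim2^m\,2^{(n-m)\sigma_D}\|f\|\asymp2^{-(n-m)(1-\sigma_D)}\E(f)^{1/2}.\]
This proves \eqref{bernstein}.
\end{proof}

\subsection{Proof of the atomic decomposition}
\begin{proof}[Proof of Theorem \ref{atomic}]
Use the Haar case for (a) and the tent case for (b). Put $s=\sigma-2k-j$. The hypothesis on $\sigma$ says exactly that $|s|<\beta$. Taking adjoints, $P_n\tilde Q_m$ obeys the same bound as $\tilde Q_mP_n$. So Lemma \ref{jb} allows us to apply Lemma \ref{schur} in both directions, with $T=I$, and we obtain
\begin{equation}\label{equiv}
\|g\|_{H^{j+s}_D}^2\asymp\sum_{m\geq0}4^{ms}\|\tilde Q_mg\|_X^2,\qquad g\in X.
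\end{equation}
In particular $E_mg\to g$ in $H^{j+s}_D$ for all $g$ in the dense subspace $X\cap H^{j+s}_D$. Thus the ranges of the $\tilde Q_m$ span a dense subspace of $H^{j+s}_D$.

It remains to identify these ranges. For $w\in W_*$, let $Z_w$ be the space of functions
\[g_w=\sum_{i=1}^Na_{wi}\chi_{F_{wi}K}\ \text{ with }\sum_ir_i^{d_H}a_{wi}=0,\qquad\text{or}\qquad g_w=\sum_{x\in V_1\setminus V_0}c_{F_wx}\psi_{F_wx},\]
according to the case. Write $|g_w|$ for the Euclidean norm of the coefficients. By scaling, $\|g_w\|_X^2\asymp\mu_w\tau_w^{-j}|g_w|^2$.

Subdividing one cell $F_wK$ of a partition enlarges the piecewise constant, respectively piecewise harmonic, subspace of $X$ by the orthogonal summand $Z_w$. The partition $\Lambda_m$ is reached from $\Lambda_{m-1}$ by subdividing, in order of length, the words with $4^{-m}<\tau_w\leq4^{1-m}$. So for $m\geq1$ the range of $\tilde Q_m$ is the orthogonal sum of the $Z_w$ over these words. The range of $\tilde Q_0$ consists of the constants $C$ in the Haar case. It is $\{0\}$ in the tent case, where we set $C=0$. Since $\mu_w\tau_w^{-j-s}=\rho_w$, \eqref{equiv} says that for finite sums
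\[\Big\|C+\sum_wg_w\Big\|^2_{H_D^{\sigma-2k}}\asymp C^2+\sum_w\rho_w|g_w|^2,\]
and we have seen that such sums are dense in $H_D^{\sigma-2k}$.

Now apply the isomorphism $G^k:H_D^{\sigma-2k}\to H^\sigma_D$. By Theorem \ref{main}, $H^\sigma=H^\sigma_D\oplus\cH_{k-1}$ in (a), and $H^\sigma=H^\sigma_D\oplus\cH_k$ in (b). Therefore the finite sums $f=h+G^kC+\sum_wG^kg_w$ satisfy $\|f\|^2_{H^\sigma}\asymp\Sigma$ and are dense in $H^\sigma$. Summation thus extends to an isomorphism from the Hilbert space of coefficients with $\Sigma<\infty$ onto $H^\sigma$. This gives existence, uniqueness, unconditional convergence and the norm equivalence. Conversely, a convergent series has bounded partial sums, which forces $\Sigma<\infty$.
\end{proof}

\end{document}
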